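# Stable and Unstable Asymmetric Solitons in the Cubic-Quintic Discrete Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study single-humped solitons of the one-dimensional discrete nonlinear Schrödinger equation with focusing cubic and defocusing quintic terms, at large coupling $C$. Carretero-González, Talley, Chong and Malomed found numerically that site- and bond-centered solitons exchange stability through pitchfork loops of asymmetric solitons, which they reported to be stable. We prove that the loops persist up to the continuum limit, and we find their positions and exponentially small widths. The main result is a sharp threshold for the stability of the asymmetric solitons. As $C\to\infty$, they are orbitally stable at frequencies $\mu_c<\mu<0$ and unstable at $-3/4<\mu<\mu_c$, where $\mu_c\approx-0.695$ is the unique root of an explicit equation. The threshold is determined by the second harmonic of the splitting of separatrices, whose size is essentially the square of the usual exponentially small splitting. We compute this harmonic rigorously.

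## 1. Introduction

Discrete nonlinear Schrödinger (DNLS) equations describe light in arrays of waveguides and condensates in deep optical lattices [1]. Competition between a focusing cubic and a defocusing quintic (CQ) term makes their family of solitons much richer than in the cubic model. The numerical study in Ref. [2] showed that site- and bond-centered CQ solitons repeatedly exchange stability. Each exchange takes place across a narrow *pitchfork loop*, in which a pair of asymmetric solitons exists. That work described the asymmetric solitons as stable, and asked whether the loops continue up to the continuum limit.

The asymmetric branches were later followed numerically and by variational approximations [3,4], and were identified with the rungs of a snaking diagram [5]. Rigorous results include snaking at weak coupling [6], stability of wide states in dissipative lattices [7], and stability of DNLS modes near the anti-continuum limit [8]. The recent computations of Ref. [9] suggest that there are infinitely many asymmetric connections.

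At strong coupling, the effects of the lattice are exponentially small. Variational and formal asymptotic descriptions of snaking in this regime are given in Refs. [10,11]. "Transparent points", where the Peierls–Nabarro barrier vanishes, were explained by a quadruplet of complex singularities in Ref. [12], and an asymptotic formula for them in the CQ model was given in Ref. [13]. The corresponding oscillation of the splitting of separatrices was computed for polynomial maps in Ref. [14]. Rigorous splitting formulas are available for the standard map [15] and its generalizations [16].

The leading harmonic of the splitting can locate the loops. It cannot decide the stability of the asymmetric solitons, because it passes through zero exactly where they exist. Our objective is to find the next harmonic and to settle this question. To our knowledge, neither the resulting threshold nor the width of the loops has been obtained before, even formally.

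The analysis near the singularities follows the strategy of Lazutkin and Gelfreich [15]. The positivity argument for the Stokes constant adapts an idea of Refs. [17,18]. The additional observation is that the second harmonic is dominated by the dependence of the singularities on the energy, so it requires no second Stokes constant.

The paper is arranged as follows. Section 2 introduces the model and states the theorem. Section 3 reduces the problem to the zeros of a periodic function, whose first two harmonics are computed in Section 4. Sections 5 and 6 treat the bifurcations and the stability, and Section 7 lists open questions.

## 2. The model and the main result

In the normalization of Ref. [2], the equation is
$$i\dot\psi_n+C\Delta\psi_n+2|\psi_n|^2\psi_n-|\psi_n|^4\psi_n=0,\qquad \Delta\psi_n=\psi_{n+1}-2\psi_n+\psi_{n-1}.\tag{1}$$
It conserves the norm $M=\sum|\psi_n|^2$. Solutions $\psi_n=u_ne^{-i\mu t}$ with real $u_n$ satisfy
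$$\Delta u_n=h^2f(u_n),\qquad f(u)=-\mu u-2u^3+u^5,\qquad h=C^{-1/2}.\tag{2}$$
By a *soliton* we mean a positive, single-humped solution of Eq. (2) in $\ell^2$, up to lattice translations. *Stable* means orbitally stable in $\ell^2$, modulo the phase.

For $-3/4<\mu<0$, put
$$\kappa=\sqrt{-\mu},\quad s=\frac{2\kappa}{\sqrt3},\quad \beta=\sqrt{1-s^2},\quad a=\operatorname{artanh}s,\quad G=s-\beta^2a,\quad N=3G-2s^3 .$$
Both $G$ and $N$ are positive: they vanish at $s=0$, while $dG/ds=2sa$ and $dN/ds=6s(a-s)$.

### 2.1. The continuum soliton and its singularities

The continuum equation $\varphi''=f(\varphi)$ has the first integral $E=\varphi'^2+\mu\varphi^2+\varphi^4-\varphi^6/3$. The function $\sigma=\varphi^{-2}$ obeys
$$\sigma'^2=4\left(E\sigma^3-\mu\sigma^2-\sigma+\tfrac13\right).\tag{3}$$
The soliton has $E=0$ and $\sigma=(1+\beta\cosh2\kappa x)/(2\kappa^2)$. Its norm is $m(\mu)=\int\varphi^2dx=\sqrt3\,a$.

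Let $\varphi(x;E)$ be the even solution that continues the soliton to small $E$. It is periodic along the imaginary axis, with period $2iy(E)$. Its nearest singularities are the simple zeros $\pm w(E)\pm iy(E)$ of $\sigma$, where
$$w(0)=\frac a{2\kappa},\qquad y(0)=\frac{\pi}{2\kappa}.$$
We write $x_*(E)=-w(E)+iy(E)$. Equation (3) gives $\sigma'(x_*)=2/\sqrt3$, so
$$\varphi=b_0(x-x_*)^{-1/2}\,[1+O(x-x_*)],\qquad b_0=(3/4)^{1/4}.\tag{4}$$

Differentiating Eq. (3) in $E$ gives $(\sigma_E/\sigma')'=2\sigma^3/\sigma'^2$. The quotient $\sigma_E/\sigma'$ is odd. Hence at $E=0$, with $\tau=2\kappa x$,
$$8\kappa^5\beta^2\,\frac{\sigma_E}{\sigma'}=3\beta^2\tau-(1+3\beta^2)\coth\tau-\frac{3\beta+\beta^3}{\sinh\tau}+\beta^3\sinh\tau .$$
At $x_*$ we have $\tau=-a+i\pi$, $\coth\tau=-1/s$ and $\sinh\tau=s/\beta$, so the right-hand side equals $N+3\pi i\beta^2$. Since $dx_*/dE=-\sigma_E/\sigma'$, we obtain the first two of the following derivatives at $E=0$. The other two follow from $ds/d\mu=-2/(3s)$:
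$$w_E=\frac{4N}{9\sqrt3\,s^5\beta^2},\quad y_E=-\frac{3\pi}{8\kappa^5},\quad w_\mu=-\frac{2G}{3\sqrt3\,s^3\beta^2},\quad m'=-\frac{2}{\sqrt3\,s\beta^2}.\tag{5}$$
From now on $w$, $y$ and their derivatives are taken at $E=0$.

The stability of the asymmetric solitons will be governed by
$$\Lambda(\mu)=m'+\frac{2w_\mu^2}{w_E}=\frac{2}{\sqrt3\,s\beta^2}\,\frac{G^2-N}{N}.\tag{6}$$

**Lemma 1.** *The function $\Lambda$ has exactly one zero $\mu_c$ in $(-3/4,0)$. It is positive for $\mu<\mu_c$ and negative for $\mu>\mu_c$.*

*Proof.* The function $R=G^2-N$ vanishes at $s=0$ and tends to zero as $s\to1$. Its derivative is $dR/ds=s\,q(2a)/(2\cosh^2a)$, where
$$q(r)=\left(3-\tfrac r2\right)e^r-\left(3+\tfrac{5r}2\right)e^{-r}-2r^2-3r=-\tfrac12r^3+O(r^4).$$
By repeated use of Rolle's theorem, $q$ has at most $2+2+3-1=6$ real zeros, counted with multiplicity. Three of them are at the origin. Since $q<0$ for both small and large $r>0$, it has at most two positive zeros. Therefore $R$ has at most one zero in $(0,1)$. Finally, $R$ decreases near both endpoints, so it is negative near $s=0$ and positive near $s=1$. ∎

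The root of $G^2=N$ is $a\approx1.98$, which corresponds to $\mu_c\approx-0.695$.

### 2.2. Statement of the result

**Theorem.** *There is a real constant $\theta\ne0$ with the following property. Let $I\subset(-3/4,0)$ be a compact interval, let $\mu\in I$, and let $C$ be sufficiently large. All terms $o(1)$ below are uniform as $C\to\infty$.*

*(i) There is exactly one site-centered and one bond-centered soliton. Asymmetric solitons exist precisely when $\mu$ lies in one of a family of disjoint open intervals $J_j$, labeled by consecutive integers, and they then form one mirror pair. On $J_j$,*
$$\frac{a}{\kappa}\sqrt C=j+o(1),\qquad |J_j|=\frac{16|\theta|N}{3s^2G}\,C^{3/2}e^{-\pi^2\sqrt C/\kappa}\,(1+o(1)).\tag{7}$$
*The pair joins the two symmetric solitons through pitchfork bifurcations at the two ends of $J_j$.*

*(ii) In $J_j$, both symmetric solitons are unstable. Between consecutive loops exactly one of them is stable, and the stable one changes across each loop.*

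*(iii) Along the entire asymmetric branch,*
$$C^{-1/2}\,\frac{dM}{d\mu}=\Lambda(\mu)+o(1).\tag{8}$$
*For every $\epsilon>0$ and all sufficiently large $C$, the asymmetric solitons are stable if $\mu>\mu_c+\epsilon$ and unstable if $\mu<\mu_c-\epsilon$.*

## 3. Dynamical reductions

Set $\Omega=2\pi/h$. We enlarge $I$ slightly and allow $\mu$ to be complex, within distance $h$ of $I$. All constructions below are analytic in $\mu$ and real for real data, and all estimates are uniform in $\mu$. In inequalities, $y$ means $\operatorname{Re}y$. "Exponentially small" means $O(e^{-c/h})$ for some $c>0$.

Orbits of Eq. (2) are obtained by sampling solutions of
$$U(x+h)-2U(x)+U(x-h)=h^2f(U(x)).\tag{9}$$
We use the Wronskian $\{A,B\}=[A(x+h)B(x)-A(x)B(x+h)]/h$. It is $h$-periodic when $A$ and $B$ solve the same linearization of Eq. (9).

Equation (9) is a second-order scheme for $\varphi''=f(\varphi)$. By the discrete Gronwall inequality, an estimate $U-\varphi=O(h^2)$ near one point propagates along any horizontal segment that stays a fixed distance from the singularities of $\varphi$. Part (a) of the next lemma is standard; compare Ref. [19].

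**Lemma 2.** *(a) Equation (9) has an entire solution $U^-$ that parametrizes the positive branch of the unstable manifold of the origin. For $\operatorname{Re}x$ sufficiently negative and bounded $\operatorname{Im}x$, it satisfies $U^--\varphi(\cdot\,;0)=O(h^2e^{\kappa\operatorname{Re}x/2})$.*

*(b) For $E$ in a fixed complex disc about $0$, Eq. (9) has even entire solutions $U(x;E)$, analytic in $E$. They satisfy $U-\varphi(\cdot\,;E)=O(h^2)$ near any fixed segment of the imaginary axis, and*
$$\{U_E,U'\}=\tfrac12\quad\text{identically}.\tag{10}$$

*Proof.* (a) Define $\kappa_h$ by $2\sinh(\kappa_hh/2)=\kappa h$. Seek $U^-=\sum_{k\ge1}c_ke^{k\kappa_hx}$, with the same $c_1$ as in the expansion of $\varphi$. For $k\ge2$, the coefficient $c_k$ equals the $k$th coefficient of $(U^-)^5-2(U^-)^3$ multiplied by
$$[4h^{-2}\sinh^2(k\kappa_hh/2)-\kappa^2]^{-1}.$$
These multipliers are bounded and differ from their limits by $O(h^2)$, uniformly in $k$, as one sees by treating $kh\le1$ and $kh>1$ separately. A contraction in the algebra of absolutely convergent power series on a small disc gives the estimate. Equation (9) then extends $U^-$ to the whole plane.

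(b) Seek $U=\sum_{k\in\mathbb Z}d_ke^{k\pi x/Y}$, with $d_{-k}=d_k$ and $Y$ near $y$. Work in the algebra with norm $\sum|d_k|e^{\nu|k|}$, for a small $\nu>0$. Equation (9) becomes
$$d_k=\frac{(f(U)+U)_k}{1+4h^{-2}\sinh^2(k\pi h/2Y)} .$$
Again the multipliers differ from their limits by $O(h^2)$ uniformly. At $h=0$ the solution is $\varphi(\cdot\,;E)$ with $y(E)=Y$, and the linearization is the identity minus a compact operator.

An element of its kernel is an even periodic solution of the variational equation. Every even solution is a multiple of $\varphi_E$, which is not periodic because $y_E\neq0$. So the kernel is trivial, and the implicit function theorem gives $U(x;Y)$ with error $O(h^2)$. Equation (9) extends it to an entire function.

Since $U_Y(x+2iY)=U_Y(x)-2iU'(x)$, the entire function $\{U_Y,U'\}$ has the two periods $h$ and $2iY$. It is therefore constant in $x$. In the continuum, $\varphi_E'\varphi'-\varphi_E\varphi''=1/2$, so this constant is $1/[2y_E(E)]+O(h^2)$. Reparametrizing by $dE/dY=2\{U_Y,U'\}$, with $E=0$ at $Y=y$, gives Eq. (10). ∎

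By Eq. (10), the pair $(X,E)$ provides local coordinates for orbits, through $u_n=U(X+nh;E)$. In the variables $(u_0,(u_1-u_0)/h)$, this chart converges to $(\varphi,\varphi')$. It is therefore invertible on balls of fixed radius.

Fix any $\eta'>0$. For $|\operatorname{Im}x|\le y-\eta'$ we can thus write
$$U^-(x+nh)=U(X(x)+nh;\,E(x))\qquad(n\in\mathbb Z).\tag{11}$$
The functions $X(x)-x$ and $E(x)$ are analytic, of size $O(h^2)$, and $h$-periodic by uniqueness. We translate $U^-$ by $O(h^2)$ so that $X(x)-x$ has mean zero, and we let $E_0=O(h^2)$ be the mean of $E(x)$. Decay of the Fourier coefficients gives
$$|X(x)-x|+|E(x)-E_0|=O(e^{-\Omega(y-\eta')})\qquad\text{for }\operatorname{Im}x=O(h).\tag{12}$$
Near the real axis, the unstable manifold is consequently the graph $E=F(X)$ of an $h$-periodic function. Since $U$ is even, the stable manifold is the graph $E=F(-X)$. Define
$$g(X)=F(X)-F(-X).$$

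*For real $\mu$, the solitons correspond one-to-one to the real zeros of $g$ modulo $h$.* Indeed, a zero gives an orbit that decays in both directions. It is single-humped, because $U^-$ increases on $(-\infty,-\epsilon]$ and is concave on $[-\epsilon,\epsilon]$ for small fixed $\epsilon$.

Conversely, any soliton can be written as $u_n=U^-(x+nh)=U^-(x'-nh)$ with real $x,x'$. If its peak is at $n=0$, then $x$ and $x'$ are small. Injectivity of the chart gives $X(x')=-X(x)$ and $g(X(x))=0$.

The zeros $X=0$ and $X=h/2$ are the site- and bond-centered solitons. Any other zeros come in asymmetric mirror pairs $\pm X$.

## 4. Splitting of the separatrices

### 4.1. Approach to the singularity

Write $z=\xi-iD$, so that $D$ is the depth below the singularity in lattice units. Define
$$V(z;E)=h^{1/2}U(x_*(E)+hz;E),\qquad V^+=V(\cdot\,;E_0),\qquad V^-(z)=h^{1/2}U^-(x_*(E_0)+hz).$$
These functions solve $\Delta V=f_h(V):=V^5-2hV^3-h^2\mu V$, where $\Delta$ is the second difference in $z$ with unit step. We also write $\nabla V(z)=V(z+1)-V(z)$.

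Let $b(z;E)=h^{1/2}\varphi(x_*(E)+hz;E)$. The real $x$-axis lies at depth $L=\operatorname{Im}x_*(E_0)/h$.

**Lemma 3.** *There are $\eta,K>0$ such that, for $K\le D\le L+3$ and $E$ in a fixed small disc,*
$$V^--b(\cdot\,;E_0)=O(|z|^{-5/2})\quad(-\eta/h\le\xi\le10),$$
$$V(\cdot\,;E)-b(\cdot\,;E)=O(|z|^{-5/2})\quad(-10\le\xi\le\eta/h).$$
*As $h\to0$, the functions $V^\mp$ converge locally uniformly on the quadrants $\{D>K,\ \pm\xi<10\}$. The limits $V_0^\mp$ do not depend on $\mu$. They are the unique solutions of $\Delta V=V^5$ for which $V-b_0z^{-1/2}=O(|z|^{-5/2})$ and $\nabla(V-b_0z^{-1/2})=O(|z|^{-7/2})$.*

*Proof.* For $D\ge\eta/h$, the estimates follow from Lemma 2. For smaller $D$, consider $v=V^--b$ on a horizontal line, starting at $\xi\approx-\eta/h$. Put $r=D-\xi$, so that $r\asymp|z|$ and $r^2\le2|z|^2$. At the start, $v=O(h^{5/2})$ and $\nabla v=O(h^{7/2})$.

By Eq. (4), $b''-\Delta b=O(r^{-9/2})$. As long as $|v|\le Br^{-5/2}$, we also have
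$$f_h'(b+\lambda v)=\tfrac{15}{4}z^{-2}\,[1+O(\eta)+O(BK^{-2})]\qquad(0\le\lambda\le1).$$
Choose $\eta$ small, then $B$ large, then $K$ large. This gives
$$|\Delta v|\le8r^{-2}|v|+c\,r^{-9/2},$$
with $c$ independent of $B$.

The majorant $\rho=Br^{-5/2}$ satisfies $\Delta\rho\ge\frac{35}4Br^{-9/2}\ge8r^{-2}\rho+cr^{-9/2}$. The inequalities $|v|\le\rho$ and $|\nabla v|\le\nabla\rho$ hold at the start, and so they propagate step by step. The proof for $V(\cdot\,;E)$ is the mirror image.

Montel's theorem now gives subsequential limits with the stated bounds. The difference $v$ of two such solutions satisfies $|\Delta v|\le8r^{-2}|v|$. Since $\frac{12}5\cdot\frac{17}5>8$, the same induction applies with the majorant $\epsilon r^{-12/5}$, for every $\epsilon>0$, if it is started far enough away. Hence $v=0$, and the whole family converges. ∎

Let $\Sigma$ be the strip $|\xi|\le8$, $K\le D\le L$. We increase $K$ when necessary. On $\Sigma$, Cauchy's estimates show that $V(z;E)$ and its derivatives in $z$ and $E$ are bounded. Since $\sigma'$ does not vanish near the segment from $-w$ to $x_*$, they also give
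$$|V^{+\prime}(z)|\asymp|z|^{-3/2}.\tag{13}$$

### 4.2. The difference of the two solutions

Let $W$ be analytic on $\Sigma$, and take $|\xi|\le\frac12$ and $K+1\le D\le L-1$. For $l=1,2$, the residue theorem gives
$$W(z)=\oint W(z')\,\frac{\omega^l}{\omega-1}\,dz',\qquad\omega=e^{2\pi i(z'-z)}.\tag{14}$$
The contour bounds the rectangle $|\operatorname{Re}(z'-z)|\le\frac12$, $K\le D'\le L$, where $D'$ is the depth of $z'$. Its two vertical sides combine into one integral of $\nabla W$, against a kernel of modulus
$$\frac{e^{-2\pi l(D-D')}}{1+e^{-2\pi(D-D')}} .$$

**Lemma 4.** *For each $\gamma\in(0,2\pi)$, the difference $\delta=V^--V^+$ is $O(e^{-\gamma D})$ on $\Sigma$.*

*Proof.* By Lemma 3, $\Delta\delta=O(|z|^{-2})\delta$. Hence the vector $W=(\delta,z\nabla\delta)$ satisfies $|\nabla W|\le c|W|/|z|$. In particular, a bound for $|\xi|\le\frac12$ extends to the full width of $\Sigma$.

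Within distance $1$ of the top, $W$ is bounded. Within distance $1$ of the bottom, $W=O(e^{-\gamma L})$, by Eq. (12) with $\eta'$ small enough. Let $\|W\|$ be the supremum of $e^{\gamma D}|W|$ over $|\xi|\le1$. Equation (14) with $l=1$ gives
$$\|W\|\le c_K+\frac{c\,\|W\|}{K}\int_{\mathbb R}\frac{e^{\gamma r}\,dr}{1+e^{2\pi r}} .$$
The integral converges, so for large $K$ the last term can be absorbed. ∎

Because $\gamma<2\pi$ is arbitrary, powers of $|z|$ can be absorbed into such bounds.

**Lemma 5.** *Suppose that $W=O(e^{-\gamma D})$ and $\nabla W=O(e^{-2\gamma D})$ on $\Sigma$, where $\pi<\gamma<2\pi$ and $L\le\infty$. Put*
$$\vartheta(D)=\int_{-1/2}^{1/2}W(z)e^{2\pi iz}\,d\xi,\qquad \vartheta=\vartheta(L).$$
*Then $\vartheta(D)=\vartheta+O(e^{(2\pi-2\gamma)D})$, and for $K+1\le D\le L-1$,*
$$W=\vartheta e^{-2\pi iz}+O(e^{-2\gamma D}+e^{-\gamma L}).$$

*Proof.* Translate the unit segment of integration. By Cauchy's theorem, the integral changes by at most the integral of $|\nabla W|e^{2\pi D}$ along the path of the left endpoint. This proves the first claim and shows that $\vartheta$ is bounded.

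Next apply Eq. (14) with $l=2$ to $W-\vartheta e^{-2\pi iz}$. The top contributes $O(e^{-4\pi D})$. The vertical sides contribute $O(e^{-2\gamma D})$, since $2\pi<2\gamma<4\pi$. On the bottom, the kernel is $\omega+O(1)$. By the definition of $\vartheta$, the term $\omega$ contributes $O(e^{-2\pi D}e^{(2\pi-2\gamma)L})$, and the rest contributes $O(e^{-\gamma L})$. ∎

We apply this lemma to
$$\Theta(z)=\delta(z+1)V^{+\prime}(z)-\delta(z)V^{+\prime}(z+1).$$
It satisfies
$$\Theta(z)-\Theta(z-1)=V^{+\prime}\,[f_h(V^-)-f_h(V^+)-f_h'(V^+)\delta]=O(\delta^2).$$
Therefore
$$\Theta=\theta_he^{-2\pi iz}+O(e^{-2\gamma D}+e^{-\gamma L}).\tag{15}$$
Let $\delta_0$ and $\Theta_0$ be the corresponding functions built from $V_0^\mp$. By Lemma 3 and the first claim of Lemma 5, $\theta_h$ converges, uniformly in $\mu$, to the constant $\theta$ defined by $\Theta_0=\theta e^{-2\pi iz}+O(e^{-2\gamma D})$.

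### 4.3. The Stokes constant

**Lemma 6.** *The constant $\theta$ is real and nonzero.*

*Proof.* Write $V_0^\mp=e^{i\pi/4}Z^\mp$. Then $\Delta Z^\mp=-(Z^\mp)^5$ and $Z^\mp\sim b_0(iz)^{-1/2}$. Uniqueness in Lemma 3 gives $Z^+(-\bar z)=\overline{Z^-(z)}$. Hence $d=Z^--Z^+$ satisfies $d(-\bar z)=-\overline{d(z)}$.

On the line $\xi=-\frac12$ we have $z+1=-\bar z$, and so
$$\Theta_0=-2\operatorname{Im}\big(d\,\overline{Z^{+\prime}}\big)+O(e^{-2\gamma D}).$$
Since $e^{-2\pi iz}$ is real on this line, $\theta$ is real.

Suppose that $\theta=0$. Then
$$\nabla\!\left(\frac{\delta_0}{V_0^{+\prime}}\right)=\frac{\Theta_0(z)}{V_0^{+\prime}(z)\,V_0^{+\prime}(z+1)}=O(e^{-2\gamma D}).$$
Lemma 5 and Eq. (13) give $d=O(D^{-3/2}e^{-2\pi D})$. Define
$$Z(z)=Z^\mp(z)+\frac1{2\pi i}\int_{-iK}^{-i\infty}\frac{d(z')\,e^{2\pi i(z'-z)}}{z'-z}\,dz',$$
using $Z^-$ for $\xi<0$ and $Z^+$ for $\xi>0$. The jumps cancel, so $Z$ is analytic for $D>K$. For $D\ge K+2$ the added term is $O(e^{-2\pi D}/|z|)$. To see this near the imaginary axis, move the contour a unit distance away from $z$.

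As a function of $\lambda=iz$, $Z$ is real on the real axis. In the half-plane $\operatorname{Re}\lambda\ge K+2$ it satisfies
$$Z-b_0\lambda^{-1/2}=O(|\lambda|^{-1}),$$
$$Z(\lambda+i)-2Z(\lambda)+Z(\lambda-i)+Z(\lambda)^5=e^{-2\pi\lambda}\,O(|\lambda|^{-1}).$$
By the Paley–Wiener theorem, $Z=\int_0^\infty e^{-\lambda k}p(k)\,dk$, where $p$ is real and $p-b_0(\pi k)^{-1/2}\in L^2_{\rm loc}[0,\infty)$. By the same theorem, the inverse transform of the right-hand side of the second relation vanishes for $k<2\pi$. Thus
$$(2-2\cos k)\,p(k)=p^{*5}(k)\qquad(0<k<2\pi),\tag{16}$$
where $p^{*5}$ is the fivefold convolution.

Since $p\in L^{3/2}_{\rm loc}$, Young's inequality shows that $p^{*5}$ is continuous. Hence $p$ is continuous on $(0,2\pi)$. As $\epsilon\to0$, the functions $\epsilon^{1/2}p(\epsilon k)$ converge to $b_0(\pi k)^{-1/2}$ in $L^{3/2}(0,1)$. It follows that $p^{*5}(k)\sim b_0^5k^{3/2}/\Gamma(5/2)$ as $k\to0$, so $p>0$ near $0$.

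Equation (16) excludes a first zero of $p$, so $p>0$ on all of $(0,2\pi)$. Then $p^{*5}(2\pi)>0$, and Eq. (16) forces $p\ge c(2\pi-k)^{-2}$ near $2\pi$. This contradicts the local square integrability of $p$ there. ∎

### 4.4. The first two harmonics

Write $F(X)=\sum_kF_ke^{-ik\Omega X}$, and set
$$A=2\theta h^{-3}e^{-\Omega y},\qquad x_*'=-w_E+iy_E .$$

**Proposition 7.** *As $h\to0$,*
$$F_1=Ae^{-i\Omega w}(1+o(1)),\qquad F_2=i\Omega x_*'A^2e^{-2i\Omega w}(1+o(1)),$$
*and $|F_k|\le(c|A|h^{-3/2})^k$ for $k\ge3$.*

*Proof.* We first continue the functions in Eq. (11) up to the depth $D_*$ defined by $e^{-2\pi D_*}=h^{9/2}$. Take $\gamma=0.99\cdot2\pi$, $|\xi|\le1$ and $D\ge D_*$. We must solve
$$V(z+\zeta;E_0+\mathcal E)=V^-(z),\qquad V(z+1+\zeta;E_0+\mathcal E)=V^-(z+1)$$
for $\zeta$ and $\mathcal E$. By Eq. (13), for $|\mathcal E|\le c|z|^{-3}$ the first equation has a unique small solution
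$$\zeta=O\big(|z|^{3/2}(|\delta|+|\mathcal E|)\big).$$
Let $Q(\mathcal E)$ be the left side minus the right side of the second equation, with this $\zeta$ inserted. Taylor's formula gives
$$Q(0)=-\Theta/V^{+\prime}+O(e^{-2\gamma D}).$$

In the present variables, Eq. (10) reads $V_E(z+1)V'(z)-V_E(z)V'(z+1)=h^3/2$. Hence
$$Q'(\mathcal E)=\frac{h^3}{2V'(z+\zeta;E_0+\mathcal E)}=\frac{h^3}{2V^{+\prime}(z)}\left[1+O\big(|z|^3(|\delta|+|\mathcal E|)\big)\right].$$
For $D\ge D_*$ we have $h^{-3}e^{-\gamma D}|z|^3=o(1)$. Rouché's theorem therefore gives a unique zero of $Q$, and it satisfies
$$\mathcal E=2h^{-3}\Theta\left[1+O\big(|z|^3(|\delta|+|\mathcal E|)\big)\right]+O(h^{-3}e^{-2\gamma D}).$$
With $x=x_*(E_0)+hz$, the coordinates of the orbit are
$$E=E_0+\mathcal E,\qquad X=x+x_*(E)-x_*(E_0)+h\zeta .$$
These are analytic in $x$. Near the real axis they agree with the functions in Eq. (11), by Eq. (12) and uniqueness. They thus provide the periodic continuation up to depth $D_*$.

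Now put $\alpha=2h^{-3}\theta_he^{i\Omega x_*(E_0)}$ and $\varepsilon=\alpha e^{-i\Omega x}$. For $D_*\le D\le D_*+2$ we have $|\varepsilon|\asymp h^{3/2}$, and Eq. (15) gives
$$\mathcal E=\varepsilon+O(h^{2.9}),\qquad X=x+x_*'\varepsilon+O(h^{2.4}).$$
On the line $D=D_*+1$, Cauchy's estimate gives $dX/dx=1-i\Omega x_*'\varepsilon+O(h^{1.4})$. For $k\ge1$, we move to this line the integral over one period
$$F_k=\frac1h\int\mathcal E(x)\,e^{ik\Omega X(x)}\,\frac{dX}{dx}\,dx .$$
For $k=1,2$, the integrand equals
$$\alpha^k\varepsilon^{1-k}\left[1+i(k-1)\Omega x_*'\varepsilon+O(h)\right].$$
The mean of $\varepsilon^{-1}$ is zero. Therefore
$$F_1=\alpha(1+O(h)),\qquad F_2=\alpha^2\big(i\Omega x_*'+O(h^{-1/2})\big).$$
For $k\ge3$, the bound follows from $\Omega(X-x)=o(1)$. Finally, $\alpha=Ae^{-i\Omega w}(1+o(1))$, because $E_0=O(h^2)$ and $\theta_h\to\theta\ne0$. ∎

## 5. Bifurcations of the discrete solitons

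Reality gives $F_{-k}(\mu)=\overline{F_k(\bar\mu)}$. Hence $g=4\sum_{k\ge1}g_k\sin k\Omega X$, with $g_k=(F_k-F_{-k})/2i$. By Proposition 7,
$$g_1=-A\,[\sin\Omega w+o(1)],\qquad g_2=\Omega A^2\,[y_E\sin2\Omega w-w_E\cos2\Omega w+o(1)].$$
Put $\chi=\cos\Omega X$. Expressing $\sin k\Omega X/\sin\Omega X$ through Chebyshev polynomials, we obtain
$$g=4\sin(\Omega X)\,P(\chi,\mu),\qquad P=g_1+2g_2\chi+O(|A|^3h^{-3}).\tag{17}$$
The same remainder bound holds for the $\chi$-derivative on $[-1,1]$. Asymmetric solitons are the zeros of $P$ with $-1<\chi<1$.

The estimate $P/A=-\sin\Omega w+o(1)$ holds for complex $\mu$ within distance $h$ of $I$. Cauchy's estimate allows us to differentiate it in $\mu$, with error $o(\Omega)$. Recall that $w_\mu\neq0$. For each $\chi$, the real zeros of $P$ therefore form a sequence $\mu_j(\chi)$ of simple zeros, at which $\Omega w=j\pi+o(1)$. This is the first formula in Eq. (7). At these zeros,
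$$P_\mu=-(-1)^j\Omega Aw_\mu(1+o(1)),\qquad P_\chi=-2\Omega A^2w_E(1+o(1))<0 .\tag{18}$$
Consequently
$$\frac{d\mu_j}{d\chi}=-2(-1)^j\,\frac{Aw_E}{w_\mu}\,(1+o(1))\neq0 .$$

Thus $\mu_j$ maps $(-1,1)$ monotonically onto an interval $J_j$ of length $4|Aw_E/w_\mu|(1+o(1))$. With Eq. (5), this is the second formula in Eq. (7).

The endpoints $\chi=1$ and $\chi=-1$ are the site- and bond-centered solitons. Near them $\chi$ is quadratic in the displacement of $X$, so both bifurcations are nondegenerate pitchforks. This proves part (i).

## 6. Stability and the slope of the asymmetric branch

The Hessian of the action at a soliton consists of the operators
$$\mathcal L_+=-C\Delta+f'(u_n),\qquad \mathcal L_-=-C\Delta+f(u_n)/u_n .$$
Their essential spectra are positive. Since $u>0$, the operator $\mathcal L_-$ is nonnegative, with kernel spanned by $u$.

We use the following criterion of Grillakis, Shatah and Strauss [20]. Suppose that $\mathcal L_+$ is invertible and has $n_+$ negative eigenvalues. Let $p_+=1$ if $dM/d\mu<0$, and $p_+=0$ if $dM/d\mu>0$. The soliton is stable if $n_+=p_+$. If $n_+-p_+$ is odd, the linearization has a positive eigenvalue and the soliton is unstable.

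### 6.1. The number of negative eigenvalues

The three lowest min-max values of $\mathcal L_+$ converge to those of $-\partial_x^2+f'(\varphi)$, as follows by piecewise linear interpolation in the quadratic form. The limits are negative, zero and positive, because $\varphi'$ has exactly one zero. So whenever $\mathcal L_+$ is invertible, $n_+$ is $1$ or $2$.

At a zero $X$ of $g$, consider the sequences
$$v^-=U'+F'(X)U_E,\qquad v^+=-U'+F'(-X)U_E,$$
evaluated at $(X+nh;F(X))$. Both solve $\mathcal L_+v=0$. The sequence $v^\mp$ is positive and decaying as $n\to\mp\infty$. By Eq. (10),
$$\{v^-,v^+\}=-\tfrac12[F'(X)+F'(-X)]=-\tfrac12g_X .$$
As a function of the spectral parameter, the Wronskian of the two decaying solutions is positive below the spectrum. It vanishes precisely at the eigenvalues, and changes sign at each of them. Hence $\mathcal L_+$ is invertible when $g_X\ne0$, and
$$n_+=1\ \text{ if }g_X>0,\qquad n_+=2\ \text{ if }g_X<0 .\tag{19}$$

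### 6.2. The norm along the branches

For $0\le X\le h/2$, define a glued sequence by
$$v_n=U(X+nh;F(X))\quad(n\le0),\qquad v_n=U(X+nh;F(-X))\quad(n\ge1).$$
Each half is a sample of $U^-$ or of its reflection. Lemma 2 therefore gives $v_n=\varphi(X+nh)+O(h^2e^{-c|n|h})$. The action of this sequence is
$$S(X,\mu)=h\sum_n\left[\frac{(v_{n+1}-v_n)^2}{h^2}-\mu v_n^2-v_n^4+\frac{v_n^6}3\right].$$
Its derivative with respect to $v_n$ is $2hR_n$, where $R_n=-h^{-2}\Delta v_n+f(v_n)$. The residual vanishes except at two sites:
$$R_0=h^{-2}g\,[U_E(X+h)+\dots],\qquad R_1=-h^{-2}g\,[U_E(X)+\dots].$$
Here $U_E$ is taken at $E_0$, and the dots are smooth, exponentially small terms. Using Eq. (10) once more, we find
$$S_X=g\,(1+\dots),\qquad S_\mu=-h\sum_nv_n^2+2h(R_0\partial_\mu v_0+R_1\partial_\mu v_1).\tag{20}$$

In particular, $-S_\mu=m(\mu)+O(h^2)$ for complex $\mu$ within distance $h$ of $I$. Cauchy's estimate gives $-S_{\mu\mu}=m'+O(h)$. At a zero of $g$ the residuals vanish, and $hM=-S_\mu$ exactly.

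For the symmetric solitons, $X$ does not depend on $\mu$. Thus
$$h\,\frac{dM}{d\mu}=m'+O(h)<0 .\tag{21}$$

On an asymmetric branch, $dX/d\mu=-S_{X\mu}/S_{XX}$. Equation (17) gives
$$g_\mu=4P_\mu\sin\Omega X,\qquad g_X=-4\Omega P_\chi\sin^2\Omega X>0 .\tag{22}$$
Combining Eqs. (18), (20) and (22), we obtain
$$h\,\frac{dM}{d\mu}=-S_{\mu\mu}+\frac{S_{X\mu}^2}{S_{XX}}=m'-\frac{4P_\mu^2}{\Omega P_\chi}+o(1)=m'+\frac{2w_\mu^2}{w_E}+o(1).$$
This is Eq. (8). The exponentially small factor $A$, and with it the Stokes constant, has canceled. The factor $\sin^2\Omega X$ has canceled too, so the estimate is uniform up to the bifurcation points.

### 6.3. Completion of the proof

By Eqs. (19) and (22), every asymmetric soliton has $n_+=1$. It is therefore stable when $dM/d\mu<0$ and unstable when $dM/d\mu>0$. Equation (8) and Lemma 1 give part (iii).

By Eqs. (19) and (21), a symmetric soliton is stable when $g_X>0$ and unstable when $g_X<0$. We have
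$$g_X(0)=4\Omega P(1,\mu),\qquad g_X(h/2)=-4\Omega P(-1,\mu).$$
Inside a loop, Eq. (18) gives $P(1,\mu)<0<P(-1,\mu)$, so both symmetric solitons are unstable. Between loops, $P$ has a single sign on $[-1,1]$, and this sign reverses across each loop. This proves part (ii). ∎

The threshold has a simple meaning when the norm, rather than the frequency, is prescribed. Let $M_1$ and $M_2$ be the norms at the lower and upper frequency ends of an asymmetric branch. By Eq. (21), near this loop one symmetric soliton is stable for $M>M_1$ and the other is stable for $M<M_2$.

- Above the threshold, $M_2<M_1$. For norms between these values, both symmetric solitons are unstable and the asymmetric pair is stable.
- Below the threshold, $M_1<M_2$. For norms between these values, both symmetric solitons are stable and the asymmetric pair is unstable.

## 7. Conclusions and extensions

The pitchfork loops of Ref. [2] continue up to the continuum limit. At any fixed $\mu\in(-3/4,0)$, Eq. (17) shows that they recur near the couplings at which the distance $2w$ between the singularities is an integer number of lattice spacings.

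At strong coupling, the stability of the asymmetric solitons reported in that work holds for $\mu>\mu_c$ and fails for $\mu<\mu_c$. The frequencies $\mu=-0.6$ and $\mu=-0.55$ used in its examples both lie above $\mu_c$. The number of negative eigenvalues of $\mathcal L_+$ is the same on both sides of the threshold, so the change is due entirely to the slope of the norm.

Several questions remain open. The theorem gives no explicit lower bound on $C$, and it does not cover frequencies approaching $0$ or $-3/4$ as $C$ grows. It also leaves undecided a neighborhood of $\mu_c$ that shrinks as $C\to\infty$. It would be of interest to follow the threshold down to moderate coupling, and to find the analogue of Eq. (6) for saturable nonlinearities and for higher-dimensional lattices.
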